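\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for large Euler--Poisson flows]{Sharp conditions for global large smooth solutions of the one--fluid Euler--Poisson system with strong relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euler--Poisson system; large data; general pressure law; critical threshold; relaxation limit}
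\subjclass[2020]{35Q35, 76N10, 35B40, 35B44}

\begin{abstract}
Peng, Shou and Xu recently obtained global smooth solutions of the damped isothermal Euler--Poisson system in dimension $d\le5$, for a relaxation time $\eps$ that is doubly exponentially small in the Sobolev norm $E_0$ of the data. We prove global existence and exponential decay in every dimension and for every smooth pressure law with $p'>0$, and we do not require $\eps E_0$ to be small. For data in $H^s$, $s>\frac d2+1$, the norm $E_0$ may be of order $\eps^{-\sigma}$ with any $\sigma<s-\frac d2$. The velocity gradient may be of order $\eps^{-1}$, provided that the spectrum of $\eps\nabla v_0$ stays away from $(-\infty,-1]$. Blow-up examples in every dimension show that the exponent $s-\frac d2$ and the threshold $-1$ are optimal. The proof combines a Lagrangian analysis of the initial layer with the De Giorgi--Nash estimate and an approximate maximum principle, both applied to the hyperbolic solution itself.
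\end{abstract}
\maketitle

\section{Introduction}

Electrons in a plasma or a semiconductor are often described as a compressible fluid that moves through a fixed background of ions, is driven by its own electric field, and loses momentum in collisions \cite{MRS}. For a background of density one, this gives the one-fluid \emph{Euler--Poisson system}
\begin{equation}\label{EP}
\left\{
\begin{aligned}
&\pt\rho+\dive(\rho v)=0,\\
&\pt(\rho v)+\dive(\rho v\otimes v)+\nabla p(\rho)=-\rho\nabla\phi-\frac{\rho v}{\eps},\\
&-\Delta\phi=\rho-1,\qquad (\rho,v)|_{t=0}=(\rho_0,v_0).
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $v$ and the potential $\phi$, and $\eps\in(0,1]$ is the relaxation time. The space variable lies in $\Omega=\R^d$ or $\Omega=\T^d$. On the torus, $\rho_0-1$ is always assumed to have mean zero. Our only assumption on the pressure is
\begin{equation}\label{p}
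p\in C^\infty(0,\infty),\qquad p'>0.
\end{equation}
Two groups of earlier results are relevant here.

\medskip
\noindent\textbf{Well-posedness.}
Smooth solutions exist locally by the theory of symmetric hyperbolic systems \cite{Kato,Majda}, and globally near the state $(1,0)$ \cite{Ali,HMW}. Large solutions of compressible flow equations can break down \cite{Lax,Sideris}. In one dimension, large smooth solutions can be studied along characteristics; see \cite{LY} for the damped $p$-system and \cite{ELT} for pressureless Euler--Poisson flows.

In several dimensions, Peng \cite{PengJFA} showed that sufficiently strong damping gives global solutions of the isothermal Euler equations with large data. Two papers of June 2026 extended this to \eqref{EP} with isothermal pressure: Peng, Shou and Xu \cite{PSX} treated $\R^d$ with $d\le5$, and Choi and Jung \cite{CJ} treated $\T^d$ with $2\le d\le4$. The proof in \cite{PSX} requires
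\begin{equation}\label{old}
\exp\big(C\exp(C\widetilde E_0^2)\big)\,\widetilde E_0\,\eps\ll1,
\end{equation}
where $\widetilde E_0$ is a Sobolev norm of $(\rho_0-1,\rho_0v_0,\nabla\phi_0)$, and the case $d\ge6$ is left open there. For partially large data, see also \cite{CHTZZ} on the damped Euler equations and \cite{XLiu} on an almost pressureless regime of \eqref{EP}.

\medskip
\noindent\textbf{Relaxation limit.}
Let $h(\rho)=\int_1^\rho p'(z)z^{-1}dz$ be the enthalpy. In the slow variables
\begin{equation}\label{scaling}
(\rho^\eps,u^\eps,\phi^\eps)(t,x)=\Big(\rho,\frac v\eps,\phi\Big)\Big(\frac t\eps,x\Big),
\end{equation}
the momentum equation formally reduces to Darcy's law $u^*=-\nabla h(\rho^*)-\nabla\phi^*$ as $\eps\to0$. The density then solves the \emph{drift--diffusion system}
\begin{equation}\label{DD}
\pt\rho^*-\Delta p(\rho^*)=\dive(\rho^*\nabla\phi^*),\qquad-\Delta\phi^*=\rho^*-1,\qquad\rho^*|_{t=0}=\rho_0.
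\end{equation}
This limit is known for weak solutions in one dimension \cite{MN}, for smooth solutions locally in time \cite{Yong}, and globally for small data \cite{Xu,PengSIMA,LPZ}. The papers \cite{PSX,CJ} obtain the rate $\mathcal O(\eps)$ for their large solutions. In both, the comparison with $\rho^*$ is also what keeps $\rho$ away from vacuum.

\medskip
\noindent\textbf{Our contributions.}
We remove the restrictions on the dimension and on the pressure, and we determine how large the data may be in terms of $\eps$. With $\nabla\phi_0=\nabla(-\Delta)^{-1}(\rho_0-1)$, put
\[
E_0:=\|\rho_0-1\|_{H^s}+\|v_0\|_{H^s}+\|\nabla\phi_0\|_{L^2}.
\]

\begin{theorem}\label{T1}
Let $d\ge1$, let $s>\frac d2+1$ be real, and assume \eqref{p}. Fix $\sigma\in[1,s-\frac d2)$ and positive numbers $\rho_1,\rho_2,M,\kappa$. There are positive constants $\eps_0,C_0,\lambda_0$, depending only on $\Omega,s,p,\sigma,\rho_1,\rho_2,M,\kappa$, with the following property. Let $0<\eps\le\eps_0$, and let the data, which may depend on $\eps$, satisfy
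\begin{gather}
E_0<\infty,\qquad \rho_1\le\rho_0\le\rho_2,\label{H1}\\
\eps^\sigma E_0\le M,\qquad\eps\|\nabla v_0\|_{L^\infty}\le M,\label{H2}\\
\det\big(\Id+\theta\eps\nabla v_0(x)\big)\ge\kappa\qquad\text{for all }(\theta,x)\in[0,1]\times\Omega.\label{H3}
\end{gather}
Then \eqref{EP} has a unique global classical solution with $(\rho-1,v,\nabla\phi)\in C(\R_+;H^s)$. It satisfies
\begin{equation}\label{bounds}
0<\rho_--C_0\eps^\gamma\le\rho\le\rho_++C_0\eps^\gamma,\qquad\gamma:=\frac12\Big(1-\frac{\sigma}{s-d/2}\Big),
\end{equation}
where $\rho_-$ and $\rho_+$ are the infimum and the supremum of $\rho_0/\det(\Id+\theta\eps\nabla v_0)$ over $[0,1]\times\Omega$. Moreover,
\begin{equation}\label{decay}
\begin{aligned}
&\sup_{t\ge0}e^{\lambda_0\eps t}\big(\|(\rho-1,v)(t)\|_{H^s}^2+\|\nabla\phi(t)\|_{L^2}^2\big)\\
&+\int_0^\infty e^{\lambda_0\eps t}\Big(\eps\|\rho-1\|_{H^s}^2+\frac1\eps\|v\|_{H^s}^2+\eps\|\nabla\phi\|_{L^2}^2\Big)dt\le C_0(1+E_0)^{2s+2}E_0^2.
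\end{aligned}
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
There is $\delta_0>0$, depending only on $\Omega,s,p,\rho_1,\rho_2$, such that for every $\eps\in(0,1]$ the conditions \eqref{H1} and $\eps E_0\le\delta_0$ imply global existence and \eqref{decay}.
\end{corollary}

\begin{remark}
We compare these statements with \cite[Theorem 1.1]{PSX} and \cite[Theorem 1.1]{CJ}.
\begin{itemize}
\item For fixed data, \eqref{H2} and \eqref{H3} hold once $\eps$ is small. Both existence results therefore extend to all dimensions, all pressure laws \eqref{p} and non-integer $s$.
\item The constant $\delta_0$ does not depend on $E_0$. Since $E_0\le C\widetilde E_0(1+\widetilde E_0)$, condition \eqref{old} can be replaced by $\eps\widetilde E_0(1+\widetilde E_0)\ll1$.
\item In Theorem \ref{T1}, $\eps E_0$ need not be small or even bounded. The theorem covers densities $\varrho(x/\eps^{\vartheta})$ on $\R^d$ with a large profile $\varrho$ and any $\vartheta\in(0,1)$. It also covers velocities $w_0/\eps$. For these the density changes by an amount of order one during the initial layer (Lemma \ref{layer}), so in general it is not close to the solution of \eqref{DD}.
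\end{itemize}
\end{remark}

The second theorem shows that the range of $\sigma$ and the condition \eqref{H3} are optimal.

\begin{theorem}\label{T2}
Let $d\ge1$ and $s>\frac d2+1$.
\begin{itemize}
\item[(i)] Assume \eqref{p} and \eqref{H1}, with $v_0=w_0/\eps$ and $(\rho_0,w_0)$ independent of $\eps$. If no matrix $\nabla w_0(x)$ has an eigenvalue in $(-\infty,-1]$, then for small $\eps$ the solution is global and $\rho$, $1/\rho$ are bounded uniformly in $\eps$. Otherwise, the supremum of $\rho$ over the lifespan of the solution tends to infinity as $\eps\to0$.
\item[(ii)] Let $\Omega=\R^d$ and $p(\rho)=\rho$. For every $\Theta>1$ there is $w_0\in C_c^\infty$, with $\nabla w_0$ symmetric and $\nabla w_0\ge-\Theta\,\Id$, such that the solution with data $(1,w_0/\eps)$ has finite lifespan for all small $\eps$.
\item[(iii)] Let $\Omega=\R^d$ and $p(\rho)=\rho$. There is $M>0$ such that for every $\eps\in(0,1]$ some smooth data with $\frac12\le\rho_0\le2$, $v_0=0$ and $\eps^{s-d/2}E_0\le M$ give a solution with finite lifespan.
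\end{itemize}
\end{theorem}

For fixed data, the convergence rate of \cite{PSX,CJ} persists in our setting, and so does the $\mathcal O(\eps)$ density bound of \cite{PSX}.

\begin{theorem}\label{T3}
Assume \eqref{p}, and let $(\rho_0,v_0)$ be independent of $\eps$ and satisfy \eqref{H1}. Then \eqref{DD} has a global solution with $\rho_1\le\rho^*\le\rho_2$ such that, whenever $\eps E_0\le\delta_0$,
\[
\sup_{t\ge0}\big(\|\rho^\eps-\rho^*\|_{H^{s-1}}^2+\|\nabla(\phi^\eps-\phi^*)\|_{L^2}^2\big)+\int_0^\infty\big(\|\rho^\eps-\rho^*\|_{H^s}^2+\|Z^\eps\|_{H^{s-1}}^2\big)dt\le C\eps^2E_0^2 .
\]
Here $Z^\eps=u^\eps+\nabla h(\rho^\eps)+\nabla\phi^\eps-\eps^{-1}e^{-t/\eps^2}v_0$, and $C$ may depend on an upper bound for $E_0$ but not on $\eps$. In particular, $\rho_1-C\eps E_0\le\rho\le\rho_2+C\eps E_0$.
\end{theorem}

Let us describe the proof of Theorem \ref{T1} in the slow time. We never compare $\rho^\eps$ with $\rho^*$, because the stability constant of \eqref{DD} is too large for our data. Up to the time $\eps^{2-2\gamma}$, pressure and electric field hardly affect the Jacobian matrix of the flow, which stays close to $\Id+(1-e^{-t/\eps^2})\eps\nabla v_0$. This is where \eqref{H3} enters.

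At later times, a weighted energy estimate shows that frequencies above $\min\{t,1\}^{-1/2}$, multiplied by a small negative power of $\eps$, are negligible. The remaining frequencies obey Darcy's law up to a small error. The continuity equation can then be read as a parabolic equation with bounded coefficients. The De Giorgi--Nash estimate, whose constants depend only on the range of $\rho$, improves the assumed Lipschitz bounds. An approximate maximum principle improves the assumed range of $\rho$. Sobolev norms enter these two steps only through a logarithm, which is why the dimension plays no role.

Several tools come from earlier work. The localized energy functional with frequency threshold $1/\eps$ follows \cite{BZ,CBD}, and the dyadic weights are a variant of frequency envelopes \cite{Tao}. The defect in Darcy's law is used as an unknown in \cite{CBD,PengJFA,PSX}, and the proof of Theorem \ref{T3} adapts the error estimate of \cite{PSX}. Condition \eqref{H3} is the known threshold for the damped Burgers equation \cite{LT}; a related spectral condition appears in \cite{Grassin}. The blow-up proof uses Lax's Riccati argument \cite{Lax} and a lower density bound in the manner of \cite{GChen}.

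Section \ref{S2} contains the analytic tools and Section \ref{S3} the energy estimates. The initial layer is studied in Section \ref{S4} and later times in Section \ref{S5}. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{S6}, and Theorems \ref{T2} and \ref{T3} in Sections \ref{S7} and \ref{S8}.

\section{Preliminaries}\label{S2}

We write $s_*=s-\frac d2>1$, $\|\cdot\|_q=\|\cdot\|_{L^q}$ and $\Pi=\nabla\Delta^{-1}\dive$. The H\"older seminorm is $[\,\cdot\,]_\alpha$. Matrices carry the operator norm, and functions on $\T^d$ are viewed as periodic functions on $\R^d$.

Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $S_\lambda=\chi(D/\lambda)$, $\Delta_1=S_2$ and $\Delta_j=S_{2^j}-S_{2^{j-1}}$ for $j\ge2$. For $\lambda\ge1$, $k\ge1$ and $0<\alpha<1$, Bernstein's inequalities give
\begin{equation}\label{bern}
\begin{gathered}
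\|\nabla^kS_\lambda f\|_\infty\le C\min\{\lambda^k\|f\|_\infty,\ \lambda^{k-\alpha}[f]_\alpha\},\\
\|(1-S_\lambda)f\|_{W^{1,\infty}}\le C\lambda^{1-s_*}\|f\|_{H^s}.
\end{gathered}
\end{equation}
Writing $S_\lambda$ as a convolution and using $|f(x)-f(y)|\le\|\nabla f\|_\infty|x-y|$, we get
\begin{equation}\label{com}
\|[\nabla^kS_\lambda,f]g\|_q\le C\lambda^{k-1}\|\nabla f\|_\infty\|g\|_q,\qquad k\ge0,\quad1\le q\le\infty .
\end{equation}
The case $k=1$ and the Leibniz rule yield
\begin{equation}\label{com2}
\|[S_\lambda,f]\nabla g\|_q+\|\nabla[S_\lambda,f]g\|_q\le C\|\nabla f\|_\infty\|g\|_q .
\end{equation}
If $-\Delta\phi=f$, then
\begin{equation}\label{log}
\|\nabla^2\phi\|_\infty\le C(1+\|f\|_\infty)\log(2+\|f\|_{H^s}).
\end{equation}
Indeed, the frequencies outside $\{\lambda^{-1}\le|\xi|\le\lambda\}$ contribute at most $C\lambda^{-1/2}\|f\|_{H^s}$, each dyadic shell contributes at most $C\|f\|_\infty$, and we take $\lambda=(2+\|f\|_{H^s})^2$.

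Let $N\ge2$ be an integer. A positive sequence $\omega=(\omega_j)_{j\ge1}$ is a \emph{weight of order $N$} if $2\le\omega_{j+1}/\omega_j\le2^{N-1}$ and $\sup_j2^{-js}\omega_j<\infty$. We set
\[
\|f\|_\omega^2=\sum_{j\ge1}\omega_j^2\|\Delta_jf\|_2^2 .
\]
The choice $\omega_j=2^{js}$ gives a norm equivalent to that of $H^s$. In the next lemma the constants depend on $\omega$ only through $N$.

\begin{lemma}\label{weights}
Let $\omega$ be a weight of order $N$ and $f,g\in H^s$. Then
\begin{equation}\label{wcom}
\Big(\sum_j\omega_j^2\|[\Delta_j,f]\nabla g\|_2^2\Big)^{1/2}\le C\big(\|\nabla f\|_\infty\|g\|_\omega+\|\nabla g\|_\infty\|f\|_\omega\big).
\end{equation}
If $f$ takes values in a compact interval $J\ni0$, and $F$ is smooth near $J$ with $F(0)=0$, then
\begin{equation}\label{wcomp}
\|F(f)\|_\omega\le C_{F,J}\|f\|_\omega .
\end{equation}
\end{lemma}

\begin{proof}
Let $T_jf=\sum_k\min\{1,2^{N(k-j)}\}\|\Delta_kf\|_2$. Since $\omega_jT_jf\le\sum_k2^{-|j-k|}\omega_k\|\Delta_kf\|_2$, we have $\sum_j(\omega_jT_jf)^2\le9\|f\|_\omega^2$.

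Put $(f',g')=S_{2^{j-4}}(f,g)$ if $j\ge5$, and $f'=g'=0$ otherwise. Then $\Delta_j\nabla g'=0$ and $\Delta_j(f'\nabla g')=0$, so
\[
[\Delta_j,f]\nabla g=[\Delta_j,f]\nabla(g-g')+\Delta_j\big((f-f')\nabla g'\big).
\]
By \eqref{com2}, its $L^2$ norm is at most $C(\|\nabla f\|_\infty T_jg+\|\nabla g\|_\infty T_jf)$. This proves \eqref{wcom}.

Extend $F|_J$ to an element of $C_c^\infty(\R)$. Moser's inequality \cite{Majda} states that $\|\nabla^NF(z)\|_2\le C\|\nabla^Nz\|_2$, with $C$ depending on $F$, $N$ and a bound for $\|z\|_\infty$. Hence, for $j\ge2$,
\[
\|\Delta_jF(f)\|_2\le C\|f-S_{2^j}f\|_2+C2^{-jN}\|\nabla^NF(S_{2^j}f)\|_2\le CT_jf .
\]
For $j=1$ we use $\|F(f)\|_2\le C\|f\|_2\le CT_1f$. This proves \eqref{wcomp}.
\end{proof}

We need the De Giorgi--Nash estimate in the following rescaled form \cite[Chapter III, Theorem 10.1]{LSU}.

\begin{lemma}\label{DGN}
Let $Q=(-r^2,0)\times B_r$, and let $z\in C^1(\overline Q)$ be a weak solution of $\pt z-\dive(a\nabla z)=\dive F+f$ in $Q$, where $0<a_1\le a(t,x)\le a_2$. There are $\alpha\in(0,1)$ and $C$, depending only on $d,a_1,a_2$, such that for $|x|\le r$,
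\[
|z(0,x)-z(0,0)|\le C\Big(\frac{|x|}r\Big)^\alpha\big(\|z\|_{L^\infty(Q)}+r\|F\|_{L^\infty(Q)}+r\|f\|_{L^2_tL^\infty_x(Q)}\big).
\]
\end{lemma}

Finally, the Poisson equation may be replaced by $\pt\nabla\phi=\Pi(\rho v)$. Then \eqref{EP} is a symmetrizable hyperbolic system with terms of order zero, and the local theory \cite{Kato,Majda} gives the following.

\begin{lemma}\label{local}
Under \eqref{p} and \eqref{H1}, problem \eqref{EP} has a unique maximal solution with $\rho>0$ and $(\rho-1,v,\nabla\phi)\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$. Higher Sobolev regularity of the data persists on $[0,T^*)$. If $T^*<\infty$, then $\|(\rho-1,v)\|_{H^s}+\|1/\rho\|_\infty$ is unbounded on $[0,T^*)$.
\end{lemma}

\section{A priori estimates for the Euler--Poisson system}\label{S3}

Except in Section \ref{S7}, we use the slow variables \eqref{scaling} and drop the superscript $\eps$; the time $T^*$ is rescaled accordingly. With $n=h(\rho)$, $c=c(n)=p'(\rho)$ and $D_t=\pt+u\cdot\nabla$, the system reads
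\begin{equation}\label{slow}
D_tn+c\dive u=0,\qquad\eps^2D_tu+u+\nabla n+\nabla\phi=0,\qquad-\Delta\phi=\rho-1 .
\end{equation}
Set
\[
U=(n,\eps u),\qquad\cH=\|U\|_2^2+\|\nabla\phi\|_2^2,\qquad G=\|\nabla n\|_\infty^2+\|\nabla u\|_\infty .
\]
In this section we assume that $\rho$ takes values in a compact interval $\cI\subset(0,\infty)$ for $0\le t\le T<T^*$. Constants may depend on $\cI$, but not on $\eps$, $T$ or $E_0$. By \eqref{wcomp}, $\|U(0)\|_{H^s}^2+\cH(0)\le CE_0^2$.

\subsection{$L^2$ energy estimate}

\begin{lemma}\label{L2}
We have $\cH(t)\le CE_0^2$ on $[0,T]$. There is $\lambda_0\in(0,\frac14]$ such that, if $\eps^2\|\nabla^2\phi\|_\infty\le1$ on $[0,T]$, then $\cH(t)\le CE_0^2e^{-2\lambda_0t}$.
\end{lemma}

\begin{proof}
Let $H(\rho)=\int_1^\rho h$. The first claim follows from the energy identity
\[
\frac d{dt}\int\Big(\frac{\eps^2}2\rho|u|^2+H(\rho)+\frac12|\nabla\phi|^2\Big)dx+\int\rho|u|^2dx=0,
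\]
since the energy is comparable to $\cH$. Next, $\pt\nabla\phi=\Pi(\rho u)$ gives
\begin{align*}
&\eps^2\frac d{dt}\int\rho u\cdot\nabla\phi\,dx+\int\big((p(\rho)-p(1))(\rho-1)+\rho|\nabla\phi|^2\big)dx\\
&\qquad=\eps^2\|\Pi(\rho u)\|_2^2+\eps^2\int\rho u\otimes u:\nabla^2\phi\,dx-\int\rho u\cdot\nabla\phi\,dx .
\end{align*}
Under the extra hypothesis, the right side is at most $C\|u\|_2^2+\frac12\int\rho|\nabla\phi|^2dx$. We add a small multiple of this inequality to the energy identity. The resulting functional is comparable to $\cH$, and its dissipation is at least $\cH/C$.
\end{proof}

\subsection{Weighted energy estimates}
Write $n_j=\Delta_jn$, and likewise $u_j$, $U_j$, $\nabla\phi_j$. Let $m_j=\min\{2^j,\eps^{-1}\}\ge1$ and
\[
\cD_\omega=\sum_j\omega_j^2\big(\|u_j\|_2^2+m_j^2\|n_j\|_2^2\big)\ge\sum_j\omega_j^2m_j^2\|U_j\|_2^2 .
\]

\begin{lemma}\label{energy}
For every weight $\omega$ of order $N$ there is a functional $\cE_\omega$, comparable to $\|U\|_\omega^2$, such that
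\begin{equation}\label{en}
\frac d{dt}\cE_\omega+c_0\cD_\omega\le C_1G\,\cE_\omega+C\omega_1^2\cH .
\end{equation}
All constants depend on $\omega$ only through $N$.
\end{lemma}

\begin{proof}
Applying $\Delta_j$ to \eqref{slow}, we obtain
\[
D_tn_j+c\dive u_j=f_j,\qquad\eps^2D_tu_j+u_j+\nabla n_j=\eps g_j-\nabla\phi_j,
\]
where $f_j=-[\Delta_j,u]\cdot\nabla n-[\Delta_j,c]\dive u$ and $g_j=-\eps[\Delta_j,u]\cdot\nabla u$. Lemma \ref{weights}, used also for $c(n)-c(0)$, gives
\begin{equation}\label{fg}
\Big(\sum_j\omega_j^2\|(f_j,g_j)\|_2^2\Big)^{1/2}\le C\big(\|\nabla u\|_\infty\|U\|_\omega+\|\nabla n\|_\infty\|u\|_\omega\big).
\end{equation}
Put
\begin{align*}
\mathcal R_j={}&\|U_j\|_2\big(\|\nabla u\|_\infty\|U_j\|_2+\|\nabla n\|_\infty\|u_j\|_2+\|(f_j,g_j)\|_2\big)\\
&+\|\nabla\phi_j\|_2\big(\|u_j\|_2+m_j\|n_j\|_2\big).
\end{align*}
We test the two equations with $n_j$ and $cu_j$. Since $|D_tc|\le C\|\nabla u\|_\infty$ and $|\nabla c|\le C\|\nabla n\|_\infty$,
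\begin{equation}\label{e1}
\frac12\frac d{dt}\int(n_j^2+\eps^2c|u_j|^2)\,dx+\int c|u_j|^2dx\le C\mathcal R_j .
\end{equation}
We also have
\begin{align*}
\eps^2\frac d{dt}\int u_j\cdot\nabla n_j\,dx={}&\int(-\nabla n_j-u_j+\eps g_j-\nabla\phi_j)\cdot\nabla n_j\,dx\\
&+\eps^2\int(c\dive u_j-f_j)\dive u_j\,dx\\
&+\eps^2\int(u_j\dive u-u_j\cdot\nabla u)\cdot\nabla n_j\,dx .
\end{align*}
Multiply this by $\beta_j=4^{-j}m_j^2\le1$. Since $2^j\beta_j\le m_j\le\eps^{-1}$ and $\eps^24^j\beta_j\le1$, we get
\begin{equation}\label{e2}
\eps^2\beta_j\frac d{dt}\int u_j\cdot\nabla n_j\,dx+\frac{\beta_j}2\|\nabla n_j\|_2^2\le C\|u_j\|_2^2+C\mathcal R_j,
\end{equation}
and also $\eps^2\beta_j|\int u_j\cdot\nabla n_j\,dx|\le C\|U_j\|_2^2$. For $j\ge2$ we have $\beta_j\|\nabla n_j\|_2^2\ge\frac14m_j^2\|n_j\|_2^2$, while $m_1^2\|n_1\|_2^2\le4\cH$.

Add a small fixed multiple of \eqref{e2} to \eqref{e1}, multiply by $\omega_j^2$ and sum. The series converge after integration in time, because $U\in C([0,T];H^s)$. This defines $\cE_\omega$ and gives
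\[
\frac d{dt}\cE_\omega+3c_0\cD_\omega\le C\sum_j\omega_j^2\mathcal R_j+C\omega_1^2\cH .
\]
By \eqref{fg} and Young's inequality, the first term on the right is at most $c_0\cD_\omega+CG\|U\|_\omega^2+C\|\nabla\phi\|_\omega^2$. Finally, the Poisson equation and \eqref{wcomp} give, for any integer $j_0\ge1$,
\[
\|\nabla\phi\|_\omega^2\le C4^{Nj_0}\omega_1^2\|\nabla\phi\|_2^2+C4^{-j_0}\|n\|_\omega^2 .
\]
As $\|n\|_\omega^2\le\cD_\omega$, a large $j_0$ yields \eqref{en}.
\end{proof}

The next lemma converts a bound of size $K^2$ on $G$ into decay of the frequencies above $K$.

\begin{lemma}\label{gron}
Let $\omega$ be a weight of order $N$. There is $A\ge2$, depending on $\omega$ only through $N$, such that the following holds. Suppose that $K\ge1$, $\eps AK\le1$ and
\[
\int_\tau^{\tau'}G\le B+K^2(\tau'-\tau)\qquad\text{for }t_0\le\tau\le\tau'\le T .
\]
Let $\bar\omega=\max\{\omega_j:2^j\le AK\}$. Then, for $t\in[t_0,T]$ and every interval $J\subset[t_0,T]$,
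\begin{align}
\|U(t)\|_\omega^2&\le C_Be^{-K^2(t-t_0)}\|U(t_0)\|_\omega^2+C_B\bar\omega^2K^2\int_{t_0}^te^{-K^2(t-\tau)}\cH(\tau)\,d\tau,\label{g1}\\
\int_J\|u\|_\omega^2&\le C_B(1+K^2|J|)\sup_J\big(\|U\|_\omega^2+\omega_1^2\cH\big).\label{g2}
\end{align}
\end{lemma}

\begin{proof}
If $2^j>AK$, then $m_j\ge AK$. Hence $\cD_\omega\ge A^2K^2(\|U\|_\omega^2-C\bar\omega^2\cH)$. Choose $A$ so that $c_0A^2\|U\|_\omega^2\ge(C_1+1)\cE_\omega$. Then \eqref{en} gives
\[
\frac d{dt}\cE_\omega+K^2\cE_\omega\le C_1(G-K^2)\cE_\omega+C\bar\omega^2K^2\cH,
\]
and Gr\"onwall's lemma gives \eqref{g1}. Integrating \eqref{en} over $J$ gives \eqref{g2}.
\end{proof}

\section{The initial layer}\label{S4}

In Sections \ref{S4}--\ref{S6}, constants depend only on the parameters listed in Theorem \ref{T1}. We use an auxiliary number $L$ such that
\begin{equation}\label{L}
L_0\le L\le\eps^{-1},\qquad E_0\le ML^\sigma .
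\end{equation}
The large constant $L_0$ is chosen last, and $\eps_0=1/L_0$. The value $L=1/\eps$ suffices for global existence; a smaller value will give \eqref{decay}. With $\gamma\in(0,\frac12)$ as in \eqref{bounds}, set
\[
t_1=L^{-2+2\gamma},\qquad w_0=\eps v_0=\eps^2u(0),\qquad\theta(t)=1-e^{-t/\eps^2}.
\]
Let $X(t,x)$ be the flow of $u$. Each $X(t,\cdot)$ is a $C^1$ diffeomorphism of $\Omega$.

\begin{lemma}\label{layer}
Assume \eqref{H1}, \eqref{L} and $\|\nabla w_0\|_\infty\le M$. Let $t_*\in(0,t_1]$ be such that $\det(\Id+\theta(t)\nabla w_0)\ge\kappa$ on $[0,t_*]\times\Omega$. Then $T^*>t_*$ and $\int_0^{t_*}G\le B_0$ for a constant $B_0$. On $[0,t_*]$ we have $\|\nabla n\|_\infty\le CL^{1-2\gamma}$ and
\begin{equation}\label{lay}
\Big|\rho(t,X)-\frac{\rho_0}{\det(\Id+\theta\nabla w_0)}\Big|+\big|\eps^2(\nabla u)(t,X)-(1-\theta)\nabla w_0(\Id+\theta\nabla w_0)^{-1}\big|\le CL^{-\gamma}.
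\end{equation}
\end{lemma}

\begin{proof}
By Cramer's rule, $|(\Id+\theta(t)\nabla w_0)^{-1}|\le A_0$ on $[0,t_*]$, with $A_0=A_0(d,M,\kappa)$. Put $B_0=2A_0M+2$. Let $T\le t_*$, $T<T^*$, be such that $\int_0^TG\le B_0$. On $[0,T]$ the matrix $Y=\nabla X$ satisfies $|Y|\le e^{B_0}$, and $\rho_1e^{-dB_0}\le\rho\le\rho_2e^{dB_0}$. Since $T\le1$, Lemmas \ref{L2} and \ref{energy} with $\omega_j=2^{js}$ give
\begin{equation}\label{layHs}
\sup_{[0,T]}\|U\|_{H^s}+\|u\|_{L^2(0,T;H^s)}\le CL^\sigma .
\end{equation}
Let $\lambda=L^{1-2\gamma}$, so that $\lambda^{s_*}=L^\sigma$ and $\lambda^2t_1=L^{-2\gamma}$. Put
\[
y=\|\nabla(1-S_\lambda)u\|_\infty+\|\nabla(1-S_{\lambda/4})u\|_\infty .
\]
By \eqref{bern} and \eqref{layHs}, the quantities $\|\nabla n\|_\infty$, $\eps y$ and $\|y\|_{L^2(0,T)}$ are at most $C\lambda$. Therefore
\begin{equation}\label{laysmall}
\int_0^T\big(\|\nabla n\|_\infty^2+y\big)dt+\eps^2\sup_{[0,T]}y\le CL^{-\gamma}.
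\end{equation}

The mollified velocity satisfies
\[
\eps^2D_tS_\lambda u+S_\lambda u=F:=-S_\lambda\nabla(n+\phi)-\eps^2[S_\lambda,u]\cdot\nabla u .
\]
The commutator is bilinear in $u$, and it vanishes when both arguments are replaced by $S_{\lambda/4}u$. Thus \eqref{bern}, \eqref{com2} and \eqref{log} give
\[
\int_0^T\|\nabla F\|_\infty dt\le C\int_0^T\big(\lambda^2+\log L+\eps^2y\|\nabla u\|_\infty\big)dt\le CL^{-\gamma}.
\]
Let $P=\eps^2\nabla_x\big[(S_\lambda u)(t,X)\big]$. Then
\[
\pt P+\eps^{-2}P=(\nabla F)(t,X)\,Y,\qquad|\pt Y-\eps^{-2}P|\le Cy,\qquad|P(0)-\nabla w_0|\le\eps^2y(0).
\]
By Duhamel's formula, $P_1=P-e^{-t/\eps^2}\nabla w_0$ satisfies
\[
\sup_{[0,T]}\|P_1\|_\infty+\eps^{-2}\int_0^T\|P_1\|_\infty dt\le CL^{-\gamma}.
\]
Integrating the relation for $\pt Y$, we find $|Y-\Id-\theta\nabla w_0|\le CL^{-\gamma}$. Hence $|Y^{-1}|\le2A_0$ if $L_0$ is large. Since
\[
\rho(t,X)=\rho_0/\det Y,\qquad|(\nabla u)(t,X)-\eps^{-2}PY^{-1}|\le y,
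\]
we obtain \eqref{lay} on $[0,T]$. With \eqref{laysmall} we also obtain
\[
\int_0^TG\le2A_0M+CL^{-\gamma}\le B_0-1 .
\]
By continuity, all these bounds hold for every $T\le t_*$ with $T<T^*$. Then \eqref{layHs} and Lemma \ref{local} imply $T^*>t_*$.
\end{proof}

\section{Lipschitz estimates and upper and lower bounds for $\rho$}\label{S5}

We now assume \eqref{H1}--\eqref{H3} and \eqref{L}, so that Lemma \ref{layer} applies with $t_*=t_1$. Note that
\[
\rho_1(1+M)^{-d}\le\rho_-\le1\le\rho_+\le\rho_2/\kappa .
\]
Fix $\cI=[\frac12\rho_1(1+M)^{-d},2\rho_2/\kappa]$. Let $\alpha$ be the exponent of Lemma \ref{DGN} for coefficients with values in $p'(\cI)$, and set
\[
\mu=\frac\gamma8,\qquad\nu=\frac{\alpha\mu}4,\qquad\ell(t)=\min\{\sqrt t,1\},\qquad K(t)=\frac{L^\mu}{\ell(t)} .
\]
Throughout this section we assume that, for some $T\in[t_1,T^*)$,
\begin{equation}\label{boot}
\begin{gathered}
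\rho\in\cI\quad\text{on }[0,T]\times\Omega,\\
\int_\tau^{\tau'}G\le1+\int_\tau^{\tau'}K(t)^2dt\quad\text{for }t_1\le\tau\le\tau'\le T .
\end{gathered}
\end{equation}
The function $K$ is nonincreasing, so Lemma \ref{layer} and \eqref{boot} give
\begin{equation}\label{Gint}
\int_\tau^{\tau'}G\le B_0+1+K(\max\{\tau,t_1\})^2(\tau'-\tau)\qquad\text{for }0\le\tau\le\tau'\le T .
\end{equation}
Moreover $K(t_1)\le L$ and $\eps K(t_1)\le L^{\mu-\gamma}$. We may thus use \eqref{g1} with $t_0=0$, $K=K(t_1)$ and $\omega_j=2^{js}$. Together with Lemma \ref{L2}, \eqref{log} and $\sigma<s$, this gives
\begin{equation}\label{poly}
\cH\le CL^{2s},\qquad\|U\|_{H^s}\le CL^{2s},\qquad\|\nabla^2\phi\|_\infty\le C\log L\qquad\text{on }[0,T].
\end{equation}

For the rest of the section we fix $t\in[t_1,T]$ and write
\[
\ell=\ell(t),\quad K=K(t),\quad\Lambda=L^\nu K,\quad\delta=L^{-2}\Lambda^4,\quad J_i=[t-2^{-i}\ell^2,t]\quad(1\le i\le4).
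\]
These intervals may overlap the initial layer. Since $\nu\le\mu$ and $\ell^2\ge t_1$,
\begin{equation}\label{delta}
1\le\Lambda\le L,\qquad\ell^2\ge\eps^{2-2\gamma},\qquad\eps^2\le L^{-2}\le\delta\le L^{-\gamma}t_1\ell^{-4}\le\ell^{-2}.
\end{equation}
We put $f^\flat=S_\Lambda f$ and $f^\sharp=f-f^\flat$. From now on $y=\|u^\sharp\|_\infty+\|\nabla u^\sharp\|_\infty$.

\begin{lemma}[High frequencies]\label{high}
We have
\[
\sup_{J_2}\big(\|(n^\sharp,\rho^\sharp)\|_{W^{1,\infty}}+\eps y\big)+\|y\|_{L^2(J_2)}\le CL^{-4}.
\]
In particular, $\|(\nabla n,\nabla\rho)\|_\infty\le C\Lambda$ on $J_2$.
\end{lemma}

\begin{proof}
Fix an integer $k$ with $\nu k\ge2s+5$, and let $\omega_j=2^{js}\min\{1,2^j/\Lambda\}^k$. This is a weight whose order does not depend on $L$ or $t$. Also
\[
\|f^\sharp\|_{W^{1,\infty}}\le C\|f\|_\omega\le C\|f\|_{H^s}.
\]
By \eqref{Gint}, Lemma \ref{gron} applies on $J_1$ with $\sqrt2K$ in place of $K$, and
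\[
\omega_1\le\bar\omega\le CK^s(K/\Lambda)^k\le CL^{-s-5}.
\]
Since $K^2\ell^2=L^{2\mu}$, the estimates \eqref{g1}, \eqref{g2} and \eqref{poly} yield
\[
\sup_{J_2}\|U\|_\omega^2\le CL^{4s}e^{-L^{2\mu}/2}+CL^{-10}\le CL^{-10},\qquad\int_{J_2}\|u\|_\omega^2\le CL^{2\mu-10}.
\]
By \eqref{wcomp}, $\|\rho-1\|_\omega\le C\|n\|_\omega$. This proves the first claim, and the second follows from \eqref{bern}.
\end{proof}

\begin{lemma}[Darcy's law]\label{darcy}
Let $b=u^\flat+\nabla n^\flat$ and $\zeta=\dive b-(\rho^\flat-1)$. Then
\[
\|\nabla b\|_\infty\le C\ell^{-2}\log L\quad\text{on }J_3,\qquad\|\zeta\|_\infty\le C\delta\quad\text{on }J_4 .
\]
\end{lemma}

\begin{proof}
Apply $\eps^2\nabla^2S_\Lambda$ to the first equation of \eqref{slow} and $\nabla S_\Lambda$ to the second, and add. This gives
\begin{equation}\label{eqb}
\eps^2D_t\nabla b+\nabla b=-\nabla^2\phi^\flat+\eps^2R,
\end{equation}
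where
\[
R=-[\nabla S_\Lambda,u]\cdot\nabla u-[\nabla^2S_\Lambda,u]\cdot\nabla n-\nabla^2S_\Lambda(c\dive u).
\]
By \eqref{bern}, \eqref{com} and Lemma \ref{high},
\begin{equation}\label{R}
\|R\|_\infty\le C(\|\nabla u\|_\infty^2+\Lambda^4)\qquad\text{on }J_2 .
\end{equation}
Let $W=\|\nabla b\|_\infty$. From $\|\nabla u\|_\infty\le W+C\Lambda^2+y$ we get
\[
\|\nabla u\|_\infty^2\le2GW+C(\Lambda^4+y^2).
\]
Lemma \ref{high} gives $\eps^2(\Lambda^4+y^2)\le C\delta$, so $\eps^2\|R\|_\infty\le C\eps^2GW+C\delta$. Let $t_2=\min J_2$. Integrating \eqref{eqb} along the flow and using \eqref{poly} and \eqref{delta}, we find for $\tau\in J_2$
\[
W(\tau)\le e^{-\frac{\tau-t_2}{\eps^2}}W(t_2)+C\int_{t_2}^\tau e^{-\frac{\tau-\tau'}{\eps^2}}\big(GW+\eps^{-2}\ell^{-2}\log L\big)d\tau' .
\]
Since $\eps K\le L^{\mu-\gamma}$ is small, Gr\"onwall's lemma and \eqref{Gint} give
\[
W(\tau)\le Ce^{-\frac{\tau-t_2}{2\eps^2}}W(t_2)+C\ell^{-2}\log L .
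\]
By \eqref{poly}, $W(t_2)\le C\eps^{-2s-1}$. For $\tau\in J_3$ we have $\tau-t_2\ge\eps^{2-2\gamma}/8$, so the first term is bounded by a constant. This proves the first claim.

It follows that $\|\nabla u\|_\infty\le C\Lambda^2+y$ on $J_3$. The trace of \eqref{eqb} is
\[
\eps^2D_t\zeta+\zeta=\eps^2\big(\operatorname{tr}R-D_t\rho^\flat\big),\qquad D_t\rho^\flat=-S_\Lambda(\rho\dive u)-[S_\Lambda,u]\cdot\nabla\rho .
\]
Here $\|D_t\rho^\flat\|_\infty\le C\|\nabla u\|_\infty$ by \eqref{com2}. In view of \eqref{R}, the right side of the equation for $\zeta$ is bounded by $C\eps^2(\Lambda^4+y^2)\le C\delta$ on $J_3$. At the left end of $J_3$ we have $\|\zeta\|_\infty\le C\eps^{-3}$. Integration along the flow therefore gives
\[
\|\zeta\|_\infty\le C\eps^{-3}\exp(-\eps^{-2\gamma}/16)+C\delta\le C\delta\qquad\text{on }J_4.\qedhere
\]
\end{proof}

\begin{lemma}[Lipschitz estimate]\label{lip}
We have $G\le\frac12K^2+y$ on $J_4$.
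\end{lemma}

\begin{proof}
Fix $\tau\in J_4$ and $x_0\in\Omega$. Let $\xi$ solve $\dot\xi=b(\cdot,\xi)$ with $\xi(\tau)=x_0$, and put $z(\tau',x)=\rho(\tau',x+\xi(\tau'))$. We have $u=b-\nabla n+\nabla n^\sharp+u^\sharp$ and $\rho\nabla n=p'(\rho)\nabla\rho$. The continuity equation thus becomes
\begin{gather*}
\partial_{\tau'}z-\dive(p'(z)\nabla z)=\dive F+f,\\
F=-\rho\,(b-\dot\xi+\nabla n^\sharp),\qquad f=-\dive(\rho u^\sharp),
\end{gather*}
where $F$ and $f$ are evaluated at $x+\xi(\tau')$. The time interval of the cylinder $(\tau-\ell^2/16,\tau)\times B_{\ell/4}$ lies in $J_3$. On this cylinder, Lemmas \ref{high} and \ref{darcy} give
\[
|F|\le C\ell^{-1}\log L,\qquad\|f\|_{L^2_tL^\infty_x}\le C\Lambda L^{-4}\le C .
\]
We apply Lemma \ref{DGN}. As $x_0$ is arbitrary and $\rho$ is bounded, it follows that
\[
[n(\tau)]_\alpha\le C\ell^{-\alpha}\log L .
\]
Now $(\Lambda\ell)^{-\alpha}\le L^{-\alpha\mu}=L^{-4\nu}$. Hence \eqref{bern} gives
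\[
\|\nabla n^\flat\|_\infty\le CKL^{-3\nu}\log L,\qquad\|\nabla^2n^\flat\|_\infty\le CK^2L^{-2\nu}\log L .
\]
We also have $\|\nabla n^\sharp\|_\infty\le CL^{-4}$ and $\|\nabla b\|_\infty\le CK^2L^{-2\mu}\log L$. Since $\nabla u=\nabla b-\nabla^2n^\flat+\nabla u^\sharp$,
\[
G\le CK^2L^{-2\nu}(\log L)^2+y .
\]
This proves the lemma for $L_0$ large.
\end{proof}

We measure the excursion of the density outside $[\rho_-,\rho_+]$ by
\[
V(\tau)=\max\big\{0,\ \sup\nolimits_x\rho(\tau,x)-\rho_+,\ \rho_--\inf\nolimits_x\rho(\tau,x)\big\}.
\]

\begin{lemma}[Approximate maximum principle]\label{max}
With $c_1=\min\cI$, we have
\[
V(t)\le e^{-c_1(t-\tau)}V(\tau)+CL^{-\gamma}t_1\ell^{-2}\qquad\text{for all }\tau\in J_4 .
\]
\end{lemma}

\begin{proof}
The function $V$ is Lipschitz continuous. Consider an interior time of $J_4$ at which it is differentiable. If $V=0$ there, then $V'=0$.

Suppose that $V=\sup\rho-\rho_+>0$. Then $\sup\rho>1$, so the supremum is attained at some point $x_0$. There $\nabla\rho=0$, and
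\[
V'=\pt\rho=-\rho\dive u=\rho\big(\Delta n^\flat-(\rho-1)+\rho^\sharp-\zeta-\dive u^\sharp\big).
\]
The function $n=h(\rho)$ is also maximal at $x_0$, so its centered second differences at $x_0$ are nonpositive. Taylor's formula for $n^\flat$ with step $1/L$ therefore gives
\[
\Delta n^\flat(x_0)\le CL^2\|n^\sharp\|_\infty+CL^{-2}\|\nabla^4n^\flat\|_\infty\le C\delta .
\]
Since $\rho(x_0)-1\ge V$, Lemmas \ref{high} and \ref{darcy} yield
\[
V'+c_1V\le C(\delta+y).
\]
If $V=\rho_--\inf\rho>0$, we argue at a minimum point. There $V'=\rho\dive u$, $\Delta n^\flat\ge-C\delta$ and $1-\rho\ge V$, and the same inequality follows.

It remains to integrate in time. By \eqref{delta} and Lemma \ref{high},
\[
\int_{J_4}(\delta+y)\le\delta\ell^2+CL^{-4}\le CL^{-\gamma}t_1\ell^{-2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

\subsection{Bootstrap}
By Lemma \ref{layer}, $V\le CL^{-\gamma}$ on $[0,t_1]$, and \eqref{boot} holds for $T=t_1$. Suppose that \eqref{boot} holds for some $T\in[t_1,T^*)$. Given $t_1\le\tau<\tau'\le T$, define
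\[
\tau_0=\tau',\qquad\tau_{i+1}=\max\{\tau,\ \tau_i-\ell(\tau_i)^2/16\},
\]
and stop at the first index $m$ with $\tau_m=\tau$. We apply the results of Section \ref{S5} with $t=\tau_i$ for $0\le i<m$.

\smallskip
\emph{Step 1: the bound on $G$.} Lemmas \ref{high} and \ref{lip} give
\[
\int_{\tau_{i+1}}^{\tau_i}G\le\frac12K(\tau_i)^2(\tau_i-\tau_{i+1})+CL^{-4}.
\]
If $i<m-1$, then $K(\tau_i)^2(\tau_i-\tau_{i+1})=L^{2\mu}/16$. In that case the right side is at most $K(\tau_i)^2(\tau_i-\tau_{i+1})$. Since $K$ is nonincreasing, summation gives
\begin{equation}\label{imp1}
\int_\tau^{\tau'}G\le CL^{-4}+\int_\tau^{\tau'}K(t)^2dt .
\end{equation}

\emph{Step 2: the bounds on $\rho$.} Take $\tau=t_1$ and iterate Lemma \ref{max}:
\[
V(\tau')\le V(t_1)+CL^{-\gamma}t_1\sum_{i<m}e^{-c_1(\tau'-\tau_i)}\ell(\tau_i)^{-2}.
\]
The points $\tau_i\ge1$ are spaced by $\frac1{16}$, so they contribute at most $C$ to the sum. The other points form a geometric progression of ratio $\frac{15}{16}$ that stays above $t_1$, so they contribute at most $C/t_1$. Hence
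\begin{equation}\label{imp2}
V\le CL^{-\gamma}\qquad\text{on }[0,T].
\end{equation}

\emph{Step 3: continuation.} For $L_0$ large, \eqref{imp1} improves the constant $1$ in \eqref{boot} to $\frac12$, and \eqref{imp2} confines $\rho$ to a compact subset of the interior of $\cI$. The set of $T\in[t_1,T^*)$ for which \eqref{boot} holds is thus open, closed and nonempty. So \eqref{boot} and \eqref{poly} hold on $[0,T^*)$, and Lemma \ref{local} gives $T^*=\infty$. With $L=1/\eps$, the estimate \eqref{imp2} is \eqref{bounds}.

\subsection{Exponential stability}
Now choose $L=\max\{L_0,(E_0/M)^{1/\sigma}\}$. It satisfies \eqref{L}, and $L\le C(1+E_0)$. By \eqref{poly}, $\eps^2\|\nabla^2\phi\|_\infty\le CL^{-2}\log L\le1$. Lemma \ref{L2} then gives $\cH(t)\le CE_0^2e^{-2\lambda_0t}$.

We apply Lemma \ref{gron} with $t_0=0$, $\omega_j=2^{js}$ and $K=K(t_1)\in[1,L]$. Since $2\lambda_0\le K^2/2$,
\[
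\|U(t)\|_{H^s}^2\le CL^{2s}E_0^2e^{-2\lambda_0t},\qquad\int_t^{t+1}\|u\|_{H^s}^2\le CL^{2s+2}E_0^2e^{-2\lambda_0t}.
\]
By \eqref{wcomp}, $\|\rho-1\|_{H^s}\le C\|n\|_{H^s}$. Summing over unit intervals and undoing the scaling \eqref{scaling}, we obtain \eqref{decay}. Theorem \ref{T1} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Take $\sigma=M=1$ and $\kappa=\frac12$. If $\delta_0$ is small, \eqref{H2} and \eqref{H3} follow from the Sobolev embedding. Theorem \ref{T1} thus covers $\eps\le\eps_0$.

If $\eps>\eps_0$, then $E_0\le\delta_0/\eps_0$. Let $\delta_1$ be small in terms of $\eps_0$. As long as $\|U\|_{H^s}\le\delta_1$, we have $\frac12\le\rho\le2$, $\|\nabla^2\phi\|_\infty\le1$ and $G\le C\delta_1/\eps_0$. Take $\omega_j=2^{js}$ and recall that $\cD_\omega\ge\|U\|_\omega^2$. Lemmas \ref{L2} and \ref{energy} give
\[
\frac d{dt}\cE_\omega+\frac{c_0}2\cD_\omega\le CE_0^2e^{-2\lambda_0t}.
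\]
Hence $\|U\|_{H^s}\le CE_0\le\delta_1/2$ if $\delta_0$ is small, and the solution is global. The same inequality gives \eqref{decay} after decreasing $\lambda_0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S7}

\subsection{Proof of (i)}
Let $\mathfrak d(\theta)=\inf_x\det(\Id+\theta\nabla w_0(x))$. This function is continuous and $\mathfrak d(0)=1$. The matrix $\nabla w_0$ is continuous, and it vanishes at infinity if $\Omega=\R^d$. Hence $\mathfrak d>0$ on $[0,1]$ exactly when no $\nabla w_0(x)$ has an eigenvalue in $(-\infty,-1]$. In that case Theorem \ref{T1} applies with $\sigma=1$.

Otherwise, let $\theta_*\in(0,1]$ be the first zero of $\mathfrak d$, and fix $0<\theta<\theta_*$. For small $\eps$, Lemma \ref{layer} applies with $\sigma=1$, $L=1/\eps$, $\kappa=\min_{[0,\theta]}\mathfrak d$ and $t_*=-\eps^2\log(1-\theta)$. By \eqref{lay},
\[
\liminf_{\eps\to0}\,\sup\rho\ge\rho_1/\mathfrak d(\theta).
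\]
Letting $\theta\uparrow\theta_*$ proves (i).

\subsection{Radial isothermal flows}
Let $\Omega=\R^d$, $p(\rho)=\rho$ and $0<a\le1$. In \eqref{EP} we substitute $t=\eps\tau$, $x=(\eps/a)x'$, $w=av$ and $\phi=(\eps/a)^2\phi'$, and then drop the primes. Radial data give radial solutions, by uniqueness; for $d=1$, radial means that $\rho$ is even and $w$ is odd. Write $r=|x|$, $k=(d-1)/r$ and $e=\partial_r\phi$, and let $w$ also denote the radial component of the velocity. With $D=\partial_\tau+w\partial_r$,
\[
D\log\rho=-\partial_rw-kw,\qquad Dw=-a^2\partial_r\log\rho-\eps^2e-w,\qquad\partial_re=1-\rho-ke .
\]
Define
\begin{gather*}
D_\pm=D\pm a\partial_r,\qquad R_\pm=w\pm a\log\rho,\qquad Y_\pm=\partial_rR_\pm+1\pm ak,\\
\mathcal M(\tau)=\sup_{r\ge1}\frac{\max\{Y_+,Y_-,1\}}{\rho}.
\end{gather*}

\begin{lemma}\label{radial}
Consider a smooth radial solution on $[0,\tau_1]$, where $\tau_1\ge1$. Suppose that initially $(\rho-1,w,e)$ is supported in $\{\tau_1+2\le r\le r_1\}$ and $|R_\pm|\le M_1$. Then, with $C=C(d,\tau_1,r_1,M_1)$,
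\[
|R_\pm|\le C,\qquad\mathcal M(\tau)\le C\max\{d,\mathcal M(0)\}.
\]
If moreover $\rho\ge\rho_*>0$, there is $Q_*=Q_*(d,\tau_1,r_1,M_1,\rho_*)$ such that
\begin{equation}\label{Q}
Q:=Y_+/\sqrt\rho\ge-Q_*\qquad\text{for }0\le\tau\le\tau_1-1,\quad r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
For radial fields, $\Pi(\rho w)=\rho w$. The system for $(\rho,w,\nabla\phi)$ is then local, and disturbances enter the constant state with speed at most $a$, as in \cite{Sideris}. So $(\rho-1,w,e)$ stays supported in the annulus $\{2\le r\le r_1+\tau_1\}$. The function $r^{d-1}e$ vanishes at both ends of this annulus, and its derivative $r^{d-1}(1-\rho)$ is bounded above. Hence $|e|\le C$. The equations
\[
D_\pm R_\pm=-(1\pm ak)w-\eps^2e,\qquad w=\tfrac12(R_++R_-),
\]
and Gr\"onwall's lemma now give $|R_\pm|\le C$.

Differentiating these equations in $r$, we find
\[
D_\pm Y_\pm=-Y_\pm\partial_rw+\eps^2\rho+\Xi,\qquad\Xi=a^2k'-\eps^2(1-ke).
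\]
For $r\ge1$ we have $|\Xi|\le C$, $\partial_rw=\frac12(Y_++Y_-)-1$ and $D_\pm\log\rho=-Y_\mp+\mathcal O(1)$. Therefore
\[
D_\pm\frac{Y_\pm}\rho=\frac{Y_\pm}\rho\Big(\frac{Y_\mp-Y_\pm}2+\mathcal O(1)\Big)+\eps^2+\frac\Xi\rho,\qquad D\frac1\rho=\frac{Y_++Y_-+\mathcal O(1)}{2\rho}.
\]
If $\mathcal M>d$, the supremum is attained in the annulus. At such a point, the equation for the largest of $Y_+/\rho$, $Y_-/\rho$, $1/\rho$ gives $\mathcal M'\le C\mathcal M$ for almost every such time. This proves the bound on $\mathcal M$.

The same identities give
\[
D_+Q\le-\tfrac12\sqrt\rho\,(Q^2-2)+C|Q|+C\rho_*^{-1/2}.
\]
Choose $Q_*>4/\sqrt{\rho_*}$ so large that the right side is at most $-\frac14\sqrt{\rho_*}\,Q^2$ whenever $Q\le-Q_*$. If \eqref{Q} failed at some point, then $Q$ would reach $-\infty$ along the $D_+$ characteristic in less than unit time. This contradicts smoothness on $[0,\tau_1]$.
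\end{proof}

\subsection{Proof of (ii) and (iii)}
For (ii), take $a=\eps$ and $\tau_1=1-\log(1-1/\Theta)$. Let $w_0=f(r)x/r$, where $0\le f\in C_c^\infty(\tau_1+2,\infty)$ and $\min f'=f'(r_0)=-\Theta$. The matrix $\nabla w_0$ is symmetric, with radial eigenvalue $f'$ and tangential eigenvalues $f/r$.

Suppose that the solution exists on $[0,\tau_1]$ for a sequence $\eps\to0$. Since $\mathcal M(0)$ is bounded uniformly in $\eps$, Lemma \ref{radial} gives $\rho_*$ and $Q_*$ independent of $\eps$. Fix $0<\tau<\tau_1-1$, so that $\theta=1-e^{-\tau}<1/\Theta$. We apply Lemma \ref{layer} with $\sigma=1$, $L=1/\eps$ and $t_*=\eps^2\tau$. At time $\tau$, on the particle path starting from $r_0$, it gives
\[
a\partial_r\log\rho\to0,\qquad\partial_rw\to-\frac{(1-\theta)\Theta}{1-\theta\Theta},\qquad\rho\to\frac{(1+\theta f(r_0)/r_0)^{1-d}}{1-\theta\Theta}.
\]
Hence $\lim Q\le-(\Theta-1)(1-\theta\Theta)^{-1/2}$ at this point. For $\tau$ close to $\tau_1-1$, this contradicts \eqref{Q}.

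For (iii), take $a=\tau_1=1$. Consider data $(\varrho,0)$ with $\varrho$ smooth and radial, $\frac12\le\varrho\le2$, and $\varrho-1$ of integral zero and supported in $\{3\le r\le4\}$. The initial field is supported in the same annulus. If the solution exists on $[0,1]$, the bound on $R_\pm$ gives $\rho_*$, and hence $Q_*$, depending only on $d$. We choose $\varrho$ with $\varrho'$ so negative at one point that \eqref{Q} fails at $\tau=0$. The lifespan is then finite for every $\eps\in(0,1]$. In the original variables the data are $(\varrho(x/\eps),0)$, and $E_0\le C\eps^{d/2-s}$. \qed

\section{Proof of Theorem \ref{T3}}\label{S8}

Constants may now depend on an upper bound for $E_0$. By Corollary \ref{C1},
\begin{equation}\label{unif}
\|(\rho-1,n,\eps u,\nabla\phi)\|_{L^\infty(\R_+;H^s)}+\|(\rho-1,n,u,\nabla\phi)\|_{L^2(\R_+;H^s)}\le CE_0 .
\end{equation}
Let $u_L=\eps^{-1}e^{-t/\eps^2}v_0$ and $\tilde u=u-u_L$. Then $\|u_L\|_{L^2(\R_+;H^s)}\le E_0$, $\|u_L\|_{L^1(\R_+;H^s)}\le\eps E_0$, and
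\[
Z=\tilde u+\nabla(n+\phi)=-\eps^2(\pt\tilde u+u\cdot\nabla u).
\]
Take the $H^{s-1}$ inner product of this identity with $\pt\tilde u$. By \eqref{slow} and \eqref{unif},
\begin{align*}
&\frac{\eps^2}2\|\pt\tilde u\|_{H^{s-1}}^2+\frac d{dt}\Big(\frac12\|\tilde u\|_{H^{s-1}}^2+\langle\nabla(n+\phi),\tilde u\rangle_{H^{s-1}}\Big)\\
&\qquad\le\frac{\eps^2}2\|u\cdot\nabla u\|_{H^{s-1}}^2+C\|(\pt n,\pt\nabla\phi)\|_{H^{s-1}}\|\tilde u\|_{H^s}\le C\|(u,u_L)\|_{H^s}^2 .
\end{align*}
The differentiated quantity vanishes at $t=0$ and is at least $-CE_0^2$. Integrating in time, we conclude that
\begin{equation}\label{Z}
\|Z\|_{L^2(\R_+;H^{s-1})}\le C\eps E_0 .
\end{equation}

We now compare the solution with the one for a parameter $\bar\eps\le\eps$, marked by bars. Put $\varrho=\rho-\bar\rho$, $\psi=\phi-\bar\phi$ and $\mathcal J=\rho u-\bar\rho\bar u$. Then $\pt\varrho=-\dive\mathcal J$, $\pt\nabla\psi=\Pi\mathcal J$ and
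\[
\mathcal J=-p'(\rho)\nabla\varrho-\nabla\psi+F_1+F_2,
\]
where $F_2=\rho u_L-\bar\rho\bar u_L$ and
\[
F_1=-(p'(\rho)-p'(\bar\rho))\nabla\bar\rho-\varrho\nabla\phi-(\bar\rho-1)\nabla\psi+\rho Z-\bar\rho\bar Z .
\]
Let $\mathcal N=\|\varrho\|_{H^{s-1}}^2+\|\nabla\psi\|_2^2$ and $g=\|(\rho-1,\bar\rho-1,\nabla\phi)\|_{H^s}$. As $H^{s-1}$ and $H^s$ are algebras,
\[
\|F_1\|_{H^{s-1}}\le Cg\sqrt{\mathcal N}+C\|(Z,\bar Z)\|_{H^{s-1}},\qquad\|F_2\|_{L^1(\R_+;H^s)}\le C\eps E_0 .
\]
We have $\frac12\mathcal N'=\langle\mathcal J,\nabla\varrho\rangle_{H^{s-1}}+\langle\mathcal J,\nabla\psi\rangle_{L^2}$. The term $-\nabla\psi$ in $\mathcal J$ contributes $-\mathcal N$. For the diffusion term in the first product we use the commutator estimate
\[
\|[\langle D\rangle^{s-1},f]\nabla\varrho\|_2\le C\|\nabla f\|_{H^{s-1}}\|\varrho\|_{H^{s-1}},
\]
which holds for $s-1>\frac d2$ \cite{Lannes}. In the second product we write $p'(\rho)=p'(1)+\mathcal O(g)$; the constant part contributes $-p'(1)\|\varrho\|_2^2$. After an integration by parts in the term with $F_2$, Young's inequality gives
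\[
\mathcal N'+c_2\big(\|\varrho\|_{H^s}^2+\|\nabla\psi\|_2^2\big)\le Cg^2\mathcal N+C\|(Z,\bar Z)\|_{H^{s-1}}^2+C\|F_2\|_{H^s}\sqrt{\mathcal N}
\]
for some $c_2>0$. Since $\mathcal N(0)=0$ and $\int_0^\infty g^2\le C$, Gr\"onwall's lemma and \eqref{Z} yield
\begin{equation}\label{cauchy}
\sup_{t\ge0}\mathcal N+\int_0^\infty\big(\|\varrho\|_{H^s}^2+\|\nabla\psi\|_2^2\big)dt\le C\eps^2E_0^2 .
\end{equation}

Thus $(\rho^\eps,\nabla\phi^\eps)$ converges in these norms to a limit $(\rho^*,\nabla\phi^*)$. By \eqref{bounds} with $\sigma=1$, we have $\rho_1\le\rho^*\le\rho_2$. In the identity
\[
\rho u=-\nabla p(\rho)-\rho\nabla\phi+\rho(Z+u_L)
\]
the last term tends to zero in distributions, so the limit solves \eqref{DD}. Letting $\bar\eps\to0$ in \eqref{cauchy} and recalling \eqref{Z} gives the error estimate. The pointwise bounds on $\rho$ follow from $H^{s-1}\hookrightarrow L^\infty$. \qed

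\end{document}
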